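\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
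\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\title[Terao's conjecture for $\ell+17$ hyperplanes]{Terao's freeness conjecture for arrangements\\ of rank $\ell$ with at most $\ell+17$ hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Terao's freeness conjecture for all complex hyperplane arrangements of rank $\ell$ with at most $\ell+17$ hyperplanes. For $\ell=3$ this is the twenty-line theorem of Anghel and Stan, which we use. For $\ell=4$ it raises the known bound from $9$ to $21$ planes. In high rank the range becomes superlinear: the conjecture holds whenever each localization of rank $r$ has at most $\max\{r+17,\,2(r^{3/2}-r-1)\}$ hyperplanes. We show that the lattice restricts the degrees in the minimal resolution of the logarithmic $1$-forms of a minimal counterexample. The order ideal theorem of Evans and Griffith then gives the superlinear bound. In ranks four, five and six the problem reduces to globally generated vector bundles of small degree on $\PP^3$ and $\PP^4$, which we exclude.
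\end{abstract}

\maketitle

\section{Introduction}

Consider a central arrangement $\cA$ of hyperplanes $H=\ker\alpha_H$ in $\KK^\ell$, where $\KK$ is a field, and put $S=\KK[x_1,\dots,x_\ell]$. The derivations $\theta$ of $S$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H\in\cA$ form a graded module $D(\cA)$. When this module is free, one says that $\cA$ is \emph{free}, and the degrees of its generators are called the \emph{exponents}. They are the roots of the characteristic polynomial \cite{Ter81}, so they can be read off from the intersection lattice. Terao asked whether freeness itself can be read off in this way.

\begin{conjecture}[Terao, {\cite[Conj.~4.138]{OT92}}]
Over a fixed field, an arrangement whose intersection lattice is isomorphic to that of a free arrangement is free.
\end{conjecture}

Tsujie \cite{Tsu26} has found a counterexample over $\mathbb F_{121}$. Over $\CC$ the problem is open, and most work concerns rank three, that is, lines in $\PP^2$. The bounds $12$, $13$ and $14$ on the number of lines were reached in \cite{FV14}, \cite{DIM19} and \cite{BK23}. Anghel and Stan \cite{AS26a} settled $15$ and $16$ lines. Monteiro, S\'a Earp and Silva \cite{MSS26} then treated $17$ lines, and Anghel and Stan went on to $18$ lines \cite{AS26b} and to $20$ lines \cite{AS26c}. Far less is known in higher rank. Jaros\l awski \cite{Jar26} proved the conjecture for at most nine planes in $\PP^3$, and Toh\u aneanu \cite{Toh17} proved it in every rank when all exponents are $1$ or $2$.

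We extend the theorems of \cite{AS26a,AS26c} to every rank. By a \emph{flat} of $\cA$ we mean a localization: the set of all hyperplanes of $\cA$ that contain a given subspace. Put
\[
f(r)=\max\bigl\{\,r+17,\ 2(r^{3/2}-r-1)\,\bigr\}.
\]

\begin{maintheorem}
Let $\cA$ be a free complex arrangement in which every flat of rank $r\ge3$ has at most $f(r)$ hyperplanes. Then every complex arrangement with the same intersection lattice is free.
\end{maintheorem}

\begin{corollary}\label{cor:main}
For every $\ell$, Terao's conjecture holds for complex arrangements of rank $\ell$ with at most $\ell+17$ hyperplanes.
\end{corollary}

\begin{proof}
A flat of rank $r$ omits at least $\ell-r$ hyperplanes, so it has at most $r+17$.
\end{proof}

We obtain nothing new in rank three. In particular the case of $21$ lines remains open, and the constant $17$ cannot be increased without settling it.

\subsection*{Strategy}
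Passing to a flat, we may assume that the non-free arrangement $\cB$ of a counterexample has only free proper flats. We call such a counterexample \emph{minimal}. The argument has four steps.
\begin{itemize}
\item We filter the logarithmic $1$-forms of $\cB$ by the ranks of the flats they come from. This restricts the degrees in their minimal resolution (Lemma~\ref{lem:weights}). The construction is a version for forms of Yuzvinsky's lattice cohomology \cite{Yuz91,Muc20} and of the complexes of Brandt--Terao \cite{BT94} and DiPasquale \cite{DiP18}.
\item If some form does not come from proper flats, then there are at least $\binom{\ell+1}2$ hyperplanes. Otherwise the module of forms has the Hilbert series of a free module, and the method of Evans and Griffith \cite{EG81,EG82} forces large exponents.
\item For at most $\ell+17$ hyperplanes, this leaves the ranks $4$, $5$ and $6$. In Section~\ref{sec:residual} we attach to $\cB$ a non-split globally generated bundle satisfying four conditions (R1)--(R4).
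\item Sections~\ref{sec:plane} and~\ref{sec:exclusion} exclude this bundle. In rank four we restrict to a plane of the arrangement, chosen by the count that underlies the budget identity of \cite{AS26a}.
\end{itemize}
The first two steps, carried out in Section~\ref{sec:reduction}, work over any field and give the following.

\begin{theorem}\label{thm:superlinear}
Over any field, a minimal counterexample of rank $\ell$ to Terao's conjecture has more than $2(\ell^{3/2}-\ell-1)$ hyperplanes.
\end{theorem}

\subsection*{On the computer-assisted input}
No computer is needed to check this paper. The Main Theorem does rely on the computer-assisted Theorem~\ref{thm:AS}, quoted from \cite{AS26c}. Theorem~\ref{thm:superlinear} is independent of it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flats and logarithmic forms}\label{subsec:forms}
Our reference is \cite[Ch.~4]{OT92}. The dual $\Omega(\cA)$ of $D(\cA)$ consists of the rational $1$-forms $\omega$ with at most simple poles along $\cA$ such that $d\alpha_H\wedge\omega$ has no pole along $H$, for each $H\in\cA$. We give $dx_i$ degree $0$, so that an exponent $e$ of a free arrangement corresponds to a summand $S(e)$. Being reflexive, $\Omega(\cA)$ has projective dimension at most $\ell-2$ when $\ell\ge2$.

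Flats are ordered by inclusion, and flats of free arrangements are free. If $X$ has rank $r$ and essentialization $\bar X$, then $\Omega(X)=(\Omega(\bar X)\otimes S)\oplus S^{\ell-r}$. For a prime $\fp\subset S$,
\begin{equation}\label{eq:local}
\Omega(X)_\fp=\Omega(\{H\in X:\alpha_H\in\fp\})_\fp .
\end{equation}
If $X$ is free, the Euler derivations of its irreducible factors form a basis of $(D(X)\otimes_S\KK)_1$. The dual basis of $(\Omega(X)\otimes_S\KK)_{-1}$ consists of the classes of the forms $d\alpha_H/\alpha_H$, and such a class depends only on the factor containing $H$.

We say that $S(w)$ has \emph{weight} $w$. Accordingly, the weight $w$ part of $\Tor_i(-):=\Tor_i^S(-,\KK)$ is its part of degree $-w$.

\subsection{Syzygies}
The order ideal theorem \cite{EG81,EG82} states the following. Let $R$ be a regular local ring containing a field, and let $z$ be a minimal generator of a finitely generated $t$-th syzygy module $Z$. Then the ideal $\{\varphi(z):\varphi\in Z^*\}$ is $R$ or has height at least $t$. The next lemma is the inductive step in the proof of the Evans--Griffith syzygy theorem.

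\begin{lemma}\label{lem:EG}
Any $t$ or fewer members of a minimal generating set of a $t$-th syzygy module $Z$ over $R$ are linearly independent.
\end{lemma}

\begin{proof}
A module is a $t$-th syzygy if and only if its depth at each prime $\fp$ is at least $\min(t,\operatorname{ht}\fp)$. Let $t\ge1$ and let $z$ be one of the generators. Then $Rz\cong R$. At primes of height less than $t$, the module $Z/Rz$ is free by the order ideal theorem. At all other primes it has depth at least $t-1$. So it is a $(t-1)$-st syzygy, and we conclude by induction.
\end{proof}

\subsection{Sheaves on projective space}
Here the field is $\CC$. Chern classes on $\PP^m$ are regarded as integers, and $h$ is the hyperplane class. A \emph{quotient} always means a nonzero torsion-free quotient. A bundle \emph{splits} if it is a sum of line bundles. It has \emph{roots} $a_1\le\dots\le a_\rho$ if its class in $K(\PP^m)$ is that of $\bigoplus\cO(a_i)$. The Chern and Schur classes of a globally generated bundle are nonnegative \cite{Ful98}.

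We use two restriction theorems. For $m\ge3$, a reflexive sheaf splits if its restriction to a hyperplane splits (Horrocks; see \cite{AY08}). Next, let a bundle have splitting type $b_1\le\dots\le b_\rho$ on a general line. If $b_{k+1}-b_k\ge2$, then it has a saturated subsheaf of type $(b_{k+1},\dots,b_\rho)$ with quotient of type $(b_1,\dots,b_k)$ (Grauert--M\"ulich--Spindler; see \cite[II.2.1]{OSS80}). The following consequence of Bogomolov's inequality is also standard.

\begin{lemma}\label{lem:split}
Let $\cR$ be a reflexive sheaf of rank $\rho$ on $\PP^m$, $m\ge3$, and let $a_1\le\dots\le a_\rho$ be integers with sum $c_1(\cR)$. Suppose that, for each $k$, all quotients of rank $k$ have degree at least $a_1+\dots+a_k$. Then $c_2(\cR)\ge\sum_{i<j}a_ia_j$, and equality forces $\cR\cong\bigoplus\cO(a_i)$.
\end{lemma}

\begin{proof}
Let $\mu_1\le\dots\le\mu_\rho$ be the Harder--Narasimhan slopes, with multiplicities. By hypothesis $(a_i)$ majorizes $(\mu_i)$. Bogomolov's inequality for the graded pieces gives $c_1^2-2c_2\le\sum\mu_i^2\le\sum a_i^2$. If equality holds, then $\mu_i=a_i$, and each piece has discriminant zero and agrees with its double dual outside codimension three. This double dual is a twist of a trivial bundle, by \cite[Thm.~2]{Sim92} and the simple connectedness of $\PP^m$. So $\cR$ splits on a general plane, and hence splits.
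\end{proof}

\subsection{Line arrangements}
For an arrangement $\cC$ with Euler derivation $\theta_E$, let $\cE_\cC$ be the sheaf on projective space associated with $D(\cC)/S\theta_E$. For lines in $\PP^2$ it is a bundle of rank two, whose Chern classes depend only on the lattice \cite{MS01}.

\begin{theorem}[{\cite[Thm.~1.1, Cor.~1.2]{AS26c}}]\label{thm:AS}
For an arrangement $\cC$ of at most $20$ lines in $\PP^2(\CC)$, the lattice determines the splitting type of $\cE_\cC$ on a general line. In particular it determines whether $\cC$ is free.
\end{theorem}

\section{Reduction to three ranks}\label{sec:reduction}

\begin{definition}
A \emph{minimal counterexample} of rank $\ell$ is a pair of essential arrangements $\cA,\cB$ in $\KK^\ell$ with isomorphic lattices, such that $\cA$ and all proper flats of $\cB$ are free, while $\cB$ is not.
\end{definition}

Fix such a pair, and put $d=|\cA|$ and $n=\ell-1$. Then $\ell\ge3$. Products of free arrangements are free, so $\cB$ and $\cA$ are irreducible. Hence the exponents of $\cA$ are $1<d_1\le\dots\le d_n$, with sum $d$. Contraction with $\theta_E$ splits off a summand of $\Omega(\cB)$:
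\[
\Omega(\cB)=S(1)\oplus M .
\]
The module $M$ is reflexive of rank $n$ and not free, and its sheaf $\cM=\cE_\cB^*$ is a bundle on $\PP^n$. Let $F_\bullet$ be the minimal free resolution of $M$.

For a flat $X$ of either arrangement, let $\Omega_r(X)$ be the sum of the modules $\Omega(Y)$ over the flats $Y\subseteq X$ of rank at most $r$. Put
\[
\Omega'(X)=\Omega_{\rk X-1}(X),\qquad N(X)=\Omega(X)/\Omega'(X).
\]
We call $X$ \emph{full} if $N(X)\ne0$.

\begin{lemma}[filtration]\label{lem:filtration}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N(\bar X)$ has finite length, and $\pd N(X)=\rk X$ if $X$ is full.
\item $\Omega_r(X)/\Omega_{r-1}(X)=\bigoplus N(Y)$, summed over the flats $Y\subseteq X$ of rank $r$.
\item A proper flat of $\cA$ is full if and only if the corresponding flat of $\cB$ is. The modules $\Omega'(\cA)$ and $\Omega'(\cB)$ have the same Hilbert series, and $\cM$ has roots $d_1,\dots,d_n$.
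\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from \eqref{eq:local}, and the second from $N(X)=N(\bar X)\otimes S$.

(b) The natural map from right to left is onto. By \eqref{eq:local} it becomes an isomorphism at each prime $\fp_Y=(\alpha_H:H\in Y)$ with $\rk Y=r$. The direct sum has no other associated primes, so the map is injective.

(c) Corresponding proper flats are free with the same exponents. By (b) and induction on the rank, their modules $N$ have the same Hilbert series. Hence so do $\Omega'(\cA)$ and $\Omega'(\cB)$. By (a), $\Omega(\cA)$ and $\Omega(\cB)$ have the same Hilbert polynomial, and this determines the class in $K(\PP^n)$.
\end{proof}

The last assertion is also a case of the theorem of Musta\c t\u a and Schenck \cite{MS01}.

\begin{lemma}[weights]\label{lem:weights}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X$ has rank $r\ge1$, the socle of $N(\bar X)$ lies in degree $-r$.
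\item All weights in $F_\bullet$ are nonnegative, and those in $F_0$ are at least $2$. The weight $1$ can occur only in $F_{\ell-2}$.
\item If $\cA$ is not full, then $\cB$ is not full, $M$ has the Hilbert series of $\bigoplus S(d_i)$, and the weight $1$ does not occur in $F_\bullet$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for $r=1$. Let $\cC$ be an essential arrangement of rank $r\ge2$ whose proper flats are free, and write $\Omega,\Omega',N$ for its modules. Consider the complex of free modules
\[
C_p=\bigoplus_{X_0\subsetneq\dots\subsetneq X_p\subsetneq\cC}\Omega(X_0),\qquad 0\le p\le r-1,
\]
with the simplicial differential and the natural augmentation to $\Omega'$. Filter it by the submodules $\Omega_j(X_0)$. By Lemma~\ref{lem:filtration}(b), the associated graded complex is a direct sum over the proper flats $Y$. The summand for $Y$ is the chain complex, with coefficients in $N(Y)$, of the poset of proper flats containing $Y$. This poset has a least element, so it is contractible. Therefore $C_\bullet$ is a free resolution of $\Omega'$.

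Its weights are nonnegative. In $C_{r-1}$ they are $0$, since $X_0=\emptyset$, and in $C_{r-2}$ they are at most $1$, since $\rk X_0\le1$. As $\pd\Omega\le r-2$, we have
\begin{equation}\label{eq:tor}
\Tor_r(N)\cong\Tor_{r-1}(\Omega'),\qquad \Tor_{r-1}(N)\hookrightarrow\Tor_{r-2}(\Omega').
\end{equation}
So $\Tor_r(N)$ has weight $0$, which proves (a). It follows that $N$ vanishes in degrees above $-r$. By the Koszul complex,
\begin{equation}\label{eq:torN}
\Tor_i(N)\text{ has weights at least }r-i.
\end{equation}

Now take $\cC=\cA$ and $\cC=\cB$. By Section~\ref{subsec:forms}, the weight $1$ part of the complex $C_\bullet\otimes\KK$ depends only on the lattice. Hence the weight $1$ parts of $\Tor_i(\Omega'(\cA))$ and $\Tor_i(\Omega'(\cB))$ are isomorphic for all $i$.

(b) Nonnegativity follows from that for $C_\bullet$ and from \eqref{eq:torN}. For $i\le\ell-3$, \eqref{eq:torN} shows that $\Tor_i(\Omega')$ and $\Tor_i(\Omega)$ agree in weight $1$. Comparing with $\Omega(\cA)=S(1)\oplus\bigoplus S(d_j)$, we find that $F_i$ has no summand of weight $1$. A generator of weight $0$ would occur in no relation, so it would split off. Then $D(\cB)$ would contain a nonzero constant derivation, but $\cB$ is essential.

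(c) Here $\Omega'(\cA)$ is free, so $\Tor_{\ell-2}(\Omega'(\cB))$ has only weight $0$. By \eqref{eq:tor} and \eqref{eq:torN}, $\Tor_{\ell-1}(N(\cB))=0$. Since $N(\cB)$ has finite length, it is zero. The other claims follow from $\Omega(\cB)=\Omega'(\cB)$.
\end{proof}

\begin{lemma}\label{lem:full}
If $\cA$ has a full flat of rank $r$, then its $i$-th largest exponent is at least $r+1-i$ for $1\le i\le r$.
\end{lemma}

\begin{proof}
Let $X$ be a full flat of rank $j\ge2$. Since $\Omega(X)$ is free, $\pd\Omega'(X)=j-1$. By Lemma~\ref{lem:filtration}, $X$ contains a full flat of rank $j-1$. So there is a chain $\emptyset=X_0\subset X_1\subset\dots\subset X_r$ of full flats with $\rk X_j=j$. By Lemma~\ref{lem:weights}(a) we can choose $\omega_j\in\Omega(\bar X_j)\setminus\Omega'(\bar X_j)$ of degree $-j$.

Let $v$ be a vector lying on all hyperplanes of $X_{j-1}$ but not on all those of $X_j$. Then $\omega_i(v)=0$ for $i<j$. Suppose that also $\omega_j(v)=0$. Contracting $d\alpha_H\wedge\omega_j$ with $v$ shows that $\omega_j$ has no pole along any $H\in X_j\setminus X_{j-1}$. So $\omega_j\in\Omega(X_{j-1})$, a contradiction. Thus $\omega_1,\dots,\omega_r$ are independent elements of $\Omega(\cA)$ of degrees $-1,\dots,-r$, and the claim follows.
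\end{proof}

\begin{lemma}\label{lem:syzygy}
If $\cA$ is not full, there is an integer $x$ with $1\le x\le\ell-3$ such that at least $\ell-x$ exponents are $\ge x+\ell/x$, and $\cA$ has a full flat of rank at least $x+1$.
\end{lemma}

\begin{proof}
Put $q=\pd M\le\ell-2$, $x=q-1$ and $s=\ell-q=n-x$. Lemma~\ref{lem:filtration} provides a full flat of $\cB$ of rank at least $q$. It is proper, so it is full in $\cA$ too.

The module $M$ has depth $s$ and is locally free away from the origin, so it is an $s$-th syzygy. By Lemma~\ref{lem:EG}, any $s$ minimal generators of $M$ are independent, and so are any $s+1$ minimal relations.

Let $e$ be the largest weight in $F_1$. A relation of weight $e$ involves only generators of weight greater than $e$, so there are at least $s+1=\ell-x$ of these. By Lemma~\ref{lem:weights}(c), their number equals the number of $d_i>e$. In particular $s+1\le n$, that is, $x\ge1$. It remains to show that $e+1\ge x+\ell/x$.

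Let $e'$ be the maximum of $1$ and the weights in $F_2$. The largest weights of $F_2,\dots,F_q$ are strictly decreasing, nonnegative and different from $1$. Hence $e'\ge x$. Let $R(w)$ be the number of minimal relations of weight at least $w$. A generator of $F_2$ of largest weight is a dependence among relations of larger weight, and no relation has weight $1$. Therefore $R(e'+1)>s+1$.

Let $e'<w\le e$. In weights greater than $w$ only $F_0$ and $F_1$ contribute to the Hilbert series. So at most $n+R(w+1)$ generators have weight greater than $w$. They span a submodule of rank at least $s$, and the relations of weight at least $w$ are relations among them. Hence
\[
\min\{R(w),\,s+1\}\le n+R(w+1)-s=R(w+1)+x .
\]
Starting from $R(e+1)=0$, descending induction gives $\min\{R(w),s+1\}\le(e+1-w)x$. For $w=e'+1$ this reads $\ell-x\le(e-e')x\le(e-x)x$, as required.
\end{proof}

\begin{proposition}\label{prop:reduction}
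We have $d>2(\ell^{3/2}-\ell-1)$. If $d\le\ell+17$, then either $\ell\le5$, or $\ell=6$ and $d_1\le3$.
\end{proposition}

\begin{proof}
\emph{Case $\cA$ full.} Lemma~\ref{lem:full} gives $d_i\ge i+1$, so $d\ge\binom{\ell+1}2$. This exceeds $2\ell^{3/2}-2\ell$, because $\ell+5>4\sqrt\ell$. It exceeds $\ell+17$ when $\ell\ge7$. If $\ell=6$ and $d_1\ge4$, then $d\ge1+4+4+4+5+6=24$.

\emph{Case $\cA$ not full.} Take $x$ from Lemma~\ref{lem:syzygy}. At least three exponents are $\ge2\sqrt\ell$. For $\ell\ge7$ this gives $d\ge1+18+2(\ell-4)\ge\ell+18$. For $\ell=6$ and $d_1\ge4$ it gives $d\ge1+4+4+15=24$.

If $x\le\ell/2$, put $y=x-\sqrt\ell$. Then
\[
d\ge(\ell-x)\Bigl(x+\frac\ell x\Bigr)+2x-1
=2\ell^{3/2}-2\ell-1+\Bigl[y^2\Bigl(\frac\ell x-1\Bigr)+2x-2y\sqrt\ell\Bigr].
\]
The bracket is nonnegative, since $\ell/x-1\ge\ell/(2x)$.

If $x>\ell/2$, put $u=2x-\ell$. The $\ell-x$ largest exponents are at least $x+2$. By Lemma~\ref{lem:full}, the next $u-1$ exceed $2$ by at least $u-1,\dots,1$ respectively. Hence
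\[
d\ge(\ell-x)(x+2)+2x-1+\binom u2=\frac{\ell^2}4+2\ell+\frac{(u-1)^2-5}4 .
\]
We conclude with $\ell^2/4+4\ell\ge2\ell^{3/2}$.
\end{proof}

\section{The residual bundles}\label{sec:residual}

From now until the end of Section~\ref{sec:exclusion}, $(\cA,\cB)$ is a minimal counterexample over $\CC$ with $4\le\ell\le6$ and $d\le\ell+17$. A \emph{minimal resolution} of a bundle is a finite resolution by sums of line bundles whose differentials have no nonzero constant entries. The integers $j$ for which $\cO(j)$ occurs are its \emph{twists}.

\subsection{Construction}

\begin{lemma}\label{lem:relation}
Let $\cF_\bullet$ be a minimal resolution of a bundle $\cG$ of rank $m$ on $\PP^m$ with roots $a_i\ge0$, and let $u\ge1$. Suppose that $\cF_0$ has twists $\ge0$, that $\cF_2$ has twists $\ge-u$, and that $\cO(-u)$ is a summand of $\cF_1$. Then $\sum a_i\ge um^2$.
\end{lemma}

\begin{proof}
By minimality the component $\cF_2\to\cO(-u)$ is zero. Omitting this summand from $\cF_1$ gives an extension $0\to\cO(-u)\to\cG'\to\cG\to0$ in which $\cG'$ is an image of $\cF_0$. So the coefficients of $(1-uh)\prod(1+a_ih)$ are nonnegative up to degree $m$. The leading coefficient of this polynomial is negative, so all $a_i$ are positive. The coefficient of $h^m$ gives $u\sum1/a_i\le1$, and the Cauchy--Schwarz inequality finishes the proof.
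\end{proof}

\begin{proposition}\label{prop:residual}
Let $m=\min(n,4)$, and let $a_1\le\dots\le a_\rho$ be the positive numbers among the $d_i-3$. There is a bundle $\cG$ on $\PP^m$ such that:
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.2em]
\item $\cG$ is globally generated, has roots $a_1,\dots,a_\rho$, and does not split;
\item $2\le\rho\le m$ and $\sigma:=\sum a_i\le17-m-\rho$;
\item $\cG$ has a minimal resolution $\cF_\bullet$ with twists $\ge-3$, in which $\cF_0$ has twists $\ge0$, $\cF_1$ has twists $\ge-1$, and the twist $-2$ occurs in $\cF_i$ only if $i\ge m-1$;
\item if $m=3$, every map $\cO(t)\to\cG$ lifts to $\cM(-3)$, and $\cG=\cM(-3)$ when $\rho=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\sum(d_i-2)\le17-n<2n^2$. By Lemma~\ref{lem:weights}(b), and Lemma~\ref{lem:relation} for $\cM(-2)$ with $u=2$, all weights in $F_1$ are at least $2$. So the generators of weight $2$ occur in no relation. Hence $\cM(-3)=\cO(-1)^j\oplus\cG_0$, where $\cG_0$ is globally generated and has a resolution as in (R3). Both sides of
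\[
(1-h)^jc(\cG_0)=\prod\bigl(1+(d_i-3)h\bigr)
\]
have degree at most $n$, so this is an identity of polynomials. As $c(\cG_0)$ has nonnegative coefficients, $j$ is the number of $d_i$ equal to $2$.

If some root of $\cG_0$ is zero, its top Chern class vanishes, and a general section has no zeros. We divide by this section, and repeat until all roots are positive. The resulting bundle does not split, because $\cM$ does not and $H^1(\cO(t))=0$ for all $t$. The same vanishing gives (R4). A mapping cone, followed by cancellation of constant entries, preserves (R3).

Finally $\sigma+3\rho+2(n-\rho)\le d-1\le n+17$, which gives the bound on $\sigma$. If $n=5$, then $\rho\le4$ by Proposition~\ref{prop:reduction}, and we restrict the bundle and its resolution to a general hyperplane.
\end{proof}

We fix this \emph{residual bundle} $\cG$ and write $a=(a_1,\dots,a_\rho)$.

\subsection{Subsheaves of rank one}
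Let $T$ be the tangent bundle of $\PP^m$. For $t\ge1$ put
\[
\psi_m(t)=h^0\bigl(T(t+1-m)\bigr)=\chi\bigl(T(t+1-m)\bigr)=(m+1)\binom{t+2}m-\binom{t+1}m .
\]
This function is increasing and convex. Its first values are in Table~\ref{tab:psi}.

\begin{table}[ht]
\centering
\begin{tabular}{crrrrrrrr}
\toprule
$t$&1&2&3&4&5&6&7&8\\
\midrule
$\psi_3(t)$&4&15&36&70&120&189&280&396\\
$\psi_4(t)$&0&5&24&70&160&315&560&924\\
\bottomrule
\end{tabular}
\caption{The function of Lemma~\ref{lem:psi}.}\label{tab:psi}
\end{table}

\begin{lemma}\label{lem:psi}
If $\cO(t)\subset\cG$ with $t\ge1$, then $\psi_m(t)\le\sum_i\psi_m(a_i)$.
\end{lemma}

\begin{proof}
Among the bundles $T(j+1-m)$ with $j\ge-3$, the only nonzero higher cohomology group is $H^{m-1}$ for $j=-2$. By (R3), $H^p(\cF_i\otimes T(1-m))=0$ for $p>i$. So $\cG\otimes T(1-m)$ has no higher cohomology, and its space of sections has dimension $\sum\psi_m(a_i)$. This space contains $H^0(T(t+1-m))$.
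\end{proof}

\subsection{Quotients of small degree}

\begin{lemma}\label{lem:small}
Let $\cR$ be a globally generated bundle of rank $\rho\le m$ on $\PP^m$ with positive roots $r_i$. Then every quotient of $\cR$ has positive degree. Suppose that $\cR$ has a quotient $\cQ$ of degree $1$ which either has rank at least two, or is $\cI_Z(1)$ with $Z$ of codimension two. Then $\rho=m$ and $\sum1/r_i=1$.
\end{lemma}

\begin{proof}
A globally generated torsion-free sheaf of degree $\le0$ is trivial. It cannot be a quotient of $\cR$, because $c_\rho(\cR)\ne0$.

We claim that $\cQ$ is the cokernel of a map $\cO(-1)\to\cO^{k+1}$, where $k=\rk\cQ$. For $k=1$ this holds because $Z$ is cut out by linear forms. Let $k\ge2$, and put $W=H^0(\cQ)$. The kernels $W_p$ of evaluation at general points $p$ define a rational map to a Grassmannian. Its Pl\"ucker coordinates are linear forms, so its image is dense in a linear space. Such a space consists of the subspaces lying between two fixed ones $U\subset U'$, where $\dim W_p/U=1$ or $\dim U'/W_p=1$. As $\cQ$ has no trivial quotient, $U'=W$. Thus $\dim W_p/U=1$. The kernel of $(W/U)\otimes\cO\to\cQ$ is then reflexive of rank one and degree $-1$, which proves the claim.

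The kernel of $\cR\to\cQ$ is therefore a bundle of rank less than $\rho$, with Chern polynomial $(1-h)\prod(1+r_ih)$. The coefficient of $h^{\rho+1}$ is nonzero, so $\rho=m$. The vanishing of the coefficient of $h^\rho$ gives $\sum1/r_i=1$.
\end{proof}

\section{Restriction to a plane of the arrangement}\label{sec:plane}

In this section $\ell=4$. For $H\in\cA$, let $\cA^H$ be the line arrangement cut out on $H\cong\PP^2$, and put $\delta_H=d-|\cA^H|$. Summing over the flats $Y$ of rank two, we get
\[
\sum_H(\delta_H-1)=\sum_Y|Y|(|Y|-2)\le\frac32\sum_Y(|Y|-1)(|Y|-2)=\frac32\sum_id_i(d_i-1).
\]
The last equality uses $\sum_Y|Y|(|Y|-1)=d(d-1)$, and the fact that $\sum_Y(|Y|-1)$ is the second elementary symmetric function of the exponents. We fix $H$ so that $\delta=\delta_H$ is minimal, and we also write $H$ for the corresponding plane of $\cB$. Then
\begin{equation}\label{eq:delta}
\delta\le1+\frac3{2d}\sum_id_i(d_i-1).
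\end{equation}

For $\cC\in\{\cA,\cB\}$, restriction of derivations gives a map $\cE_\cC|_H\to\cE_{\cC^H}$. It is onto wherever the localization has rank at most two, hence outside a finite set. Comparing degrees shows that its kernel is $\cO_H(-\delta)$. Dually,
\begin{equation}\label{eq:restr}
0\longrightarrow\cE_{\cC^H}^*\longrightarrow\cE_\cC^*|_H\xrightarrow{\ g_\cC\ }\cO_H(\delta)
\end{equation}
is exact and $g_\cC\ne0$. By Theorem~\ref{thm:AS}, $\cE_{\cA^H}^*$ and $\cE_{\cB^H}^*$ have the same generic splitting type $u\le v$. Since $\cE_\cA^*=\bigoplus\cO(d_i)$, we obtain
\begin{equation}\label{eq:uv}
u+v=d-1-\delta,\qquad v\le d_3,\qquad\delta\ge d_1 .
\end{equation}
The last inequality is also used in \cite{Jar26}.

\begin{lemma}\label{lem:form}
If $\cO(t)\subset\cG$ with $t>a_\rho$, then $a$ is $(3,3,3)$, $(3,4,4)$, $(5,5)$ or $(6,6)$.
\end{lemma}

\begin{proof}
By (R4), $\cM(-e)$ has a nonzero section $\omega$ for some $e>d_3$. Take $e$ maximal, so that $\omega|_H\ne0$. Since $v<e$, \eqref{eq:restr} shows that $g_\cB(\omega)$ is a nonzero polynomial of degree $\delta-e$. If $\delta=e$, then $\omega$ has no zeros on $H$, so it has finitely many zeros. This contradicts $c_3(\cM(-e))=\prod(d_i-e)<0$. Hence $\delta\ge d_3+2$, and \eqref{eq:delta} gives
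\[
\sum_id_i(3d_i-2d_3-5)\ge2d_3+2 .
\]
We have $d_1\ge2$, $d_2\ge4$ and $d_1+d_2+d_3\le20$. Going through $d_3=4,\dots,14$, one finds that the only solutions are $(6,6,6)$, $(6,7,7)$, $(2,8,8)$ and $(2,9,9)$.
\end{proof}

\begin{lemma}\label{lem:line}
If $\rho=3$, then $\cG$ has no quotient $\cI_L(1)$ with $L$ a line.
\end{lemma}

\begin{proof}
Suppose that it has one. By Lemma~\ref{lem:small}, $(d_1,d_2,d_3)$ is $(6,6,6)$, $(5,7,7)$ or $(5,6,9)$. By \eqref{eq:delta}, $\delta$ is at most $8$, $8$ or $9$ respectively. The quotient is given by a section $\theta$ of $\cE_\cB(4)$ with zero scheme $L$. Since $\delta\ge5$, its image $\bar\theta$ in $\cE_{\cB^H}(4)$ is nonzero. So $u\le4$.

\emph{Cases $(6,6,6)$ and $(5,7,7)$.} Here \eqref{eq:uv} forces $(u,v)=(4,d_3)$. By the Grauert--M\"ulich theorem, $\cO(d_3)\subset\cE_{\cA^H}^*\subset\bigoplus\cO_H(d_i)$. This inclusion is constant, so it vanishes nowhere. Hence $c_2(\cE_{\cB^H}(4))=c_2(\cE_{\cA^H}(4))=0$. The section $\bar\theta$ vanishes on no curve, because $u=4$, and so it has no zeros at all. But it vanishes on $L\cap H$.

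\emph{Case $(5,6,9)$.} The component $\cO(9)\to\cO(\delta)$ of $g_\cA$ is zero, since otherwise $\delta=9$ and $(u,v)=(5,6)$. Thus $v=9$. By the Grauert--M\"ulich theorem, $\cO(9)\subset\cE_{\cB^H}^*$, so $H^0(\cG(-6)|_H)\ne0$.

The kernel $\cK$ of $\cG\to\cI_L(1)$ is a bundle with $c(\cK)=(1+5h)^2$. By Lemma~\ref{lem:form}, $H^0(\cK(-7))=0$. A nonzero section of $\cK(-6)$ would therefore vanish exactly on a line. The normal bundle of that line would have degree $c_1(\cK(-6))=-2$, which is absurd. So $\cK=\cO(5)^2$ by Lemma~\ref{lem:split}, and there is an exact sequence
\[
0\to\cO(-1)\to\cO^2\oplus\cO(5)^2\to\cG\to0 .
\]
It gives $H^0(\cG(-6)|_H)=0$, a contradiction.
\end{proof}

\section{Exclusion of the residual bundles}\label{sec:exclusion}

We return to $m\in\{3,4\}$. For a subscheme $Z$ of codimension at least two, let $\gamma(Z)$ be the degree of its part of codimension two. If $Z$ is the zero scheme of a section of a rank three bundle with $c_3<0$, then $\gamma(Z)\ge1$. Applying this to $\cG^*(1)$, we obtain from Lemmas~\ref{lem:small} and~\ref{lem:line}:
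\begin{equation}\label{eq:two}
\text{if $\rho=3$ and $a_1\ge2$, then every rank one quotient of $\cG$ has degree $\ge2$.}
\end{equation}

\begin{lemma}\label{lem:nosub}
$\cG$ contains no line bundle of degree greater than $a_\rho$.
\end{lemma}

\begin{proof}
Let $\cO(t)\subset\cG$ with $t>a_\rho$ maximal. For $m=4$, Lemma~\ref{lem:psi} bounds $\sum_{i<\rho}\psi_4(a_i)$ from below by $5$, $19$, $46$, $90$, $155$ when $a_\rho=1,\dots,5$, and by $245$ when $a_\rho\ge6$. Under (R2) this leaves $a=(3,3,3)$ and $a=(5,5)$. For $m=3$, Lemma~\ref{lem:form} leaves four types. In all these cases Table~\ref{tab:psi} gives $t=a_\rho+1$.

Let $Z$ be the zero scheme of the section of $\cG(-t)$, and put $\gamma=\gamma(Z)$. If $\rho=2$, then $\gamma=c_2(\cG(-t))=1$. If $\rho=3$, then $\gamma\ge1$.

Suppose that $\gamma=1$, and restrict to a general $\PP^3$ if $m=4$. Then $Z$ has a generically reduced component which is a line $L$. The derivative of the section embeds $N_L(t)=\cO_L(t+1)^2$ in the globally generated bundle $\cG|_L$. So $\sigma\ge2t+2$, which fails for all four types. Thus $\rho=3$ and $\gamma\ge2$.

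Put $\cR=(\cG/\cO(t))^{**}$. The sequence
\begin{equation}\label{eq:R}
0\to\cR^*(t)\to\cG^*(t)\to\cI_Z\to0
\end{equation}
gives $c_2(\cR)=c_2(\cG)-t(\sigma-t)-\gamma$. By \eqref{eq:two}, rank one quotients of $\cR$ have degree at least $2$. So Lemma~\ref{lem:split} applies to $\cR$ with the integers $2$ and $\sigma-t-2$.

For $a=(3,3,3)$ we get $7-\gamma\ge6$, a contradiction. For $a=(3,4,4)$, where $m=3$, we get $10-\gamma\ge8$. Hence $\gamma=2$ and $\cR=\cO(2)\oplus\cO(4)$. By \eqref{eq:R}, $Z$ is a locally Cohen--Macaulay curve of degree two with $\chi(\cO_Z)=1-18+24=7$. Such a curve is a double line with ideal $(x^2,xy,y^2,xP-yP')$, where $\deg P=\deg P'=6$ \cite{Mig86}. So $\cI_Z(6)$ is not globally generated. But it is a quotient of $\cG^*(11)=\bigwedge^2\cG$.
\end{proof}

By Lemma~\ref{lem:split} and (R1), $\cG$ has a quotient of some rank $k$ and of degree less than $a_1+\dots+a_k$. We call such a quotient \emph{deficient}. Lemma~\ref{lem:nosub} says that $k\le\rho-2$. In particular $\rho\ne2$.

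\subsection{Rank three}

\begin{proposition}\label{prop:three}
$\rho\ne3$.
\end{proposition}

\begin{proof}
Let $\rho=3$. A deficient quotient has rank one, and $a_1\le3$ by (R2). By Lemma~\ref{lem:small} and \eqref{eq:two}, it is $\cI_Z(2)$, and $a_1=3$. We have $\gamma=\gamma(Z)\ge1$. The kernel $\cK$ of $\cG\to\cI_Z(2)$ is reflexive, with
\[
c_1(\cK)=a_2+a_3+1,\qquad c_2(\cK)=(a_2+1)a_3+a_2-2-\gamma .
\]
It contains no line bundle of degree greater than $a_3$, so Lemma~\ref{lem:split} applies to it.

If $a_2<a_3$, then $a_2=3$ by (R2), and the lemma gives $\gamma=1$ and $\cK=\cO(4)\oplus\cO(a_3)$.

If $a_2=a_3$, then $\cK$ is stable, and the lemma gives $\gamma\le a_2-3$. So $a=(3,4,4)$, $m=3$ and $\gamma=1$. The sheaf $\cK(-5)$ has $c_1=-1$ and $c_2=1$. Its third Chern class is odd and satisfies $0\le c_3\le c_2^2$ \cite[\S2, Thm.~8.2]{Har80}, so $c_3=1$. Thus $\cK(-5)$ has the class $3[\cO(-1)]-[\cO(-2)]$ in $K(\PP^3)$.

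Restrict to a general $\PP^3$ if $m=4$. In both cases $Z$ then differs from a line $L$ in finitely many points, so $\mathcal Ext^1(\cI_Z(2),\cO)=\cO_L$. Dualizing gives
\[
0\to\cO(-1)\to\cG^*(1)\to\cK^*(1)\to\cO_L(1)\to0 .
\]
Hence $\chi(\cK^*(1))-\chi(\cG^*(1))=2$. But the descriptions of $\cK$ above show that this difference is $0$ in the first case and $1$ in the second.
\end{proof}

\subsection{Rank four}
Now let $\rho=m=4$. Then $\sigma\le9$, so $a_2\le2$ and $\sum1/a_i>1$.

\begin{lemma}\label{lem:tau}
$\cO(-3)$ is not a summand of $\cF_2$.
\end{lemma}

\begin{proof}
Suppose that it occurs $\tau\ge1$ times, and let $\Lambda$ be a general hyperplane. For $p\le2$, the group $H^p(\cG^*(-2)|_\Lambda)$ is the $p$-th cohomology of the complex $H^0(\cF_\bullet^*(-2)|_\Lambda)$. By (R3) and minimality, these groups have dimensions $0$, $0$ and $4\tau$. Write $\beta(a)=\sum\binom{a_i+1}3$. Serre duality gives $h^0(\cG(-2)|_\Lambda)=\beta(a)+4\tau$.

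Let $b=(b_1,\dots,b_4)$, with $0\le b_1\le\dots\le b_4$, be the generic splitting type of $\cG$. Restricting to a general plane $\Pi\subset\Lambda$ and then to a line, we get
\begin{equation}\label{eq:beta}
\beta(a)+4\le h^0(\cG(-2)|_\Lambda)\le\sum_{j\ge2}h^0(\cG(-j)|_\Pi)\le\beta(b).
\end{equation}
By the Grauert--M\"ulich theorem and Lemmas~\ref{lem:small} and~\ref{lem:nosub}:
\begin{enumerate}[label=(\roman*)]
\item if $b_2-b_1\ge2$, then $b_1\ge1$;
\item if $b_3-b_2\ge2$, then $b_1+b_2\ge2$;
\item if $b_4-b_3\ge2$, then $b_4\le a_4$.
\end{enumerate}

Suppose that $b_3\le2$. Then \eqref{eq:beta} forces $b_4>a_4$, so $b_4\le b_3+1\le3$ by (iii). Hence $a_4\le2$ and $\beta(a)=\sigma-4$. Now \eqref{eq:beta} reads $\sum\bigl(\binom{b_i+1}3-b_i\bigr)\ge0$. The summand is $0,-1,-1,1$ for $b_i=0,1,2,3$. So $b=(0,0,2,3)$, contradicting (ii).

Thus $b_3\ge3$. By (i) and (ii), $b$ is $(1,2,3,3)$, $(1,1,3,3)$ or $(1,1,3,4)$, with $\beta(b)=9$, $8$ or $14$. The first violates \eqref{eq:beta}, because $\beta(a)\ge7$ when $\sigma=9$. In the other two cases $\cG$ has a quotient $\cQ$ of generic type $(1,1)$. Let $\cK$ be its kernel.

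\emph{Case $b=(1,1,3,3)$.} Here $a=(2,2,2,2)$, and equality holds throughout \eqref{eq:beta}. So $\cG(-3)|_\Pi$ has two sections that are independent on a general line. They lie in $\cK(-3)|_\Pi$, which has degree $0$, and they trivialize it. So $\cK=\cO(3)^2$, contradicting Lemma~\ref{lem:nosub}.

\emph{Case $b=(1,1,3,4)$.} Here $\beta(a)\le10$, so $a$ is $(2,2,2,3)$ or $(1,2,3,3)$. The Chern classes $c_1,\dots,c_4$ of $\cG$ are $9,30,44,24$ or $9,29,39,18$ respectively. On a smooth birational model of $\PP^4$, the sheaf $\cQ$ gives a locally free quotient $\cQ'$ of the pull-back of $\cG$. Let $s_j$ be the intersection number of $h^{4-j}$ with the $j$-th complete symmetric function of the Chern roots of $\cQ'$. Then $s_1=2$. The bundle $\cQ'$ is globally generated, and $\det\cQ'$ is the moving part of a system of quadrics. Therefore $0\le s_4\le c_1(\cQ')^4\le16$. The kernel of the map onto $\cQ'$ is a bundle of rank two, so its third and fourth Chern classes vanish:
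\[
c_3-2c_2+c_1s_2-s_3=0,\qquad c_4-2c_3+c_2s_2-c_1s_3+s_4=0 .
\]
This gives $s_4=51s_2-80$ or $s_4=52s_2-111$. Neither value lies in $[0,16]$ for an integer $s_2$.
\end{proof}

\begin{proposition}\label{prop:four}
$\rho\ne4$.
\end{proposition}

\begin{proof}
By (R3) and Lemma~\ref{lem:tau}, $\cF_2$ has twists $\ge-1$. As $\sigma<16$, Lemma~\ref{lem:relation} with $u=1$ shows that $\cF_1$ has twists $\ge0$. A summand $\cO$ of $\cF_0$ would now split off from $\cG$, which Lemma~\ref{lem:small} forbids. Hence $\cG(-1)$ is globally generated.

Let $\cQ$ be a deficient quotient, of rank $k\le2$. Then
\[
0\le\deg\cQ(-1)<\sum_{i\le k}(a_i-1).
\]
If $a_1=1$, this forces $k=2$, $a_2=2$ and $\cQ(-1)=\cO^2$. That is impossible, since $c_3(\cG(-1))>0$. If $a_1=2$, then $\cQ(-1)$ has degree $0$, or has rank two and degree $1$. The roots of $\cG(-1)$ are positive and two of them equal $1$, so both possibilities contradict Lemma~\ref{lem:small}.
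\end{proof}

\section{Results}\label{sec:results}

\begin{proof}[Proof of the Main Theorem]
Suppose that a complex arrangement with the lattice of $\cA$ is not free. Choose a minimal non-free flat of it, together with the corresponding flat of $\cA$. Their essentializations form a minimal counterexample, of some rank $\ell\ge3$ and with $d\le f(\ell)$ hyperplanes. By Proposition~\ref{prop:reduction}, $d>2(\ell^{3/2}-\ell-1)$. Hence $d\le\ell+17$, and so $\ell\le6$. Theorem~\ref{thm:AS} excludes $\ell=3$. For $\ell\in\{4,5,6\}$, Proposition~\ref{prop:residual} produces a residual bundle of rank $2$, $3$ or $4$. These ranks are excluded by Lemma~\ref{lem:nosub}, Proposition~\ref{prop:three} and Proposition~\ref{prop:four} respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superlinear}]
This is the first assertion of Proposition~\ref{prop:reduction}, since Section~\ref{sec:reduction} makes no assumption on the field.
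\end{proof}

\begin{remark}
When $\cA$ is full, the proof of Proposition~\ref{prop:reduction} gives the quadratic bound $d\ge\binom{\ell+1}2$. The exponent $3/2$ comes only from Lemma~\ref{lem:syzygy}, when $\pd M$ is of order $\sqrt\ell$. We do not know whether every minimal counterexample is full.
\end{remark}

\end{document}
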